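\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GQ}{\mathrm{GQ}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\ID}{\gamma^{\rm ID}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Optimal identifying codes in $T_2^*(\mathcal O)$\\ and lower bounds for quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravier, Parreau, Rottey, Storme and Vandomme constructed identifying codes of optimal order in four families of generalized quadrangles. We prove that their code of size $3q-3$ in $T_2^*(\mathcal O)$ has minimum size for every $q\geq 4$. For quadrics, we show that the counting lower bound does not always give the right leading constant. An identifying code of $Q^-(5,q)$ has at least $(\frac92-o(1))q$ points, where the previous bound was $4q-6$. An identifying code of $Q(4,q)$ has more than $\frac{16}{5}q$ points when $q$ is odd and large, although $(3+o(1))q$ points suffice when $q$ is a power of $8$. The bounds for quadrics also hold for the metric dimension.
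\end{abstract}

\section*{Introduction}

An identifying code of a graph is a set of vertices that meets the closed neighbourhoods in non-empty and pairwise distinct sets. The notion is due to Karpovsky, Chakrabarty and Levitin~\cite{KCL}. Gravier, Parreau, Rottey, Storme and Vandomme~\cite{GPRSV} compared the minimum size of such a code with its fractional relaxation. For four families of generalized quadrangles, they showed that the two values have the same order. Their constructions are unions of a few lines with a few points removed. Their lower bounds use the fact that few vertices can have few neighbours in the code.

This work was continued by H\'eger, Kiss, Naki\'c and Storme~\cite{HKNS} and by Beke~\cite{Beke}, who treated further quadrangles and refined the counting. Vazquez~\cite{Vaz} found the order of the metric dimension of dual polar graphs of fixed rank, which include the classical quadrangles, and singled out the leading constant as the main remaining question.

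We first settle the problem for the quadrangle $T_2^*(\mathcal O)$ of a hyperconic. In~\cite{GPRSV}, the optimal size is shown to lie between $3q-7$ and $3q-3$, and to equal $3q-3$ for $q=4$. We prove that it equals $3q-3$ for every $q\geq4$. The same value holds for the Ahrens--Szekeres quadrangles with $q\geq13$.

We then turn to the quadrics $Q(4,q)$ and $Q^-(5,q)$, for which counting gives the leading constants $3$ and $4$. We raise them to $16/5$ (for $q$ odd) and $9/2$. As a consequence, the ratio between the integer and fractional optima in $Q(4,q)$ has no limit. We do not determine the true constants in these two cases.

The proofs share one idea. The usual count gives all the vertices the same weight. We use instead a non-negative weight that is quadratic in the adjacencies to the code, as in the Bonferroni inequalities. The weighted count involves the common neighbours of three code points, and the geometry controls their number.

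\bigskip\noindent\textbf{Outline.} Section~\ref{sec:pre} fixes the notation and Section~\ref{sec:known} compares our bounds with the earlier ones. Section~\ref{sec:T2} gives the exact value for $T_2^*(\mathcal O)$. Section~\ref{sec:quad}, which is independent of it, deals with the quadrics.

\section{Preliminaries}\label{sec:pre}

Let $N[x]$ be the closed neighbourhood of a vertex $x$. The \emph{trace} of $x$ on a set $C$ is $N[x]\cap C$. The set $C$ is an \emph{identifying code} if all traces are non-empty and distinct, and $\ID(G)$ is the minimum size of such a set. A superset of an identifying code is again one. In a graph of diameter $2$, the set $C$ is a \emph{resolving set} if the vertices outside $C$ have distinct traces. The minimum size of a resolving set is the \emph{metric dimension} $\beta(G)$, so $\beta(G)\leq\ID(G)$.

A \emph{generalized quadrangle} $\GQ(s,t)$ is a partial linear space with $s+1$ points per line and $t+1$ lines per point, in which a point outside a line is collinear with exactly one of its points. We identify it with its collinearity graph, which has $n=(s+1)(st+1)$ vertices and diameter $2$. We have $|N[a]|=st+s+1$. For $a\neq b$, the set $N[a]\cap N[b]$ is the line $ab$ if $a$ and $b$ are collinear, and has $t+1$ points otherwise.

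The parabolic quadric $Q(4,q)$ is a $\GQ(q,q)$ and the elliptic quadric $Q^-(5,q)$ is a $\GQ(q,q^2)$. In both, $N[a]$ is the section of the quadric by the tangent hyperplane $a^\perp$. A \emph{conic} is a non-degenerate plane section. We use the following standard facts.

\begin{lemma}[{\cite[Chapters 1 and 3]{PT}}]\label{lem:facts}
\begin{enumerate}
\item[(i)] In $Q(4,q)$ with $q$ odd, three pairwise non-collinear points have at most two common neighbours.
\item[(ii)] In $Q^-(5,q)$, three pairwise non-collinear points lie on a conic $K$, and their common neighbours form a conic $K^\perp$ disjoint from $K$. Every point of $K$ is collinear with every point of $K^\perp$. Every other point is collinear with exactly two points of $K\cup K^\perp$.
\item[(iii)] For $q$ even, $Q(4,q)$ is isomorphic to the symplectic quadrangle $W(3,q)$, whose points are those of $\PG(3,q)$ and whose closed neighbourhoods are the planes.
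\end{enumerate}
\end{lemma}

We also need a case of Dirac's extension of Tur\'an's theorem.

\begin{lemma}[Dirac~\cite{Dirac}]\label{lem:dirac}
A graph with $m\geq5$ vertices and more than $m^2/3$ edges contains $K_5$ minus an edge as a subgraph.
\end{lemma}

\section{Known results on generalized quadrangles}\label{sec:known}

Table~\ref{tab:res} lists the bounds of~\cite{GPRSV,Beke} next to ours. For all these graphs the fractional optimum is $(1+o(1))q$, see~\cite{GPRSV}.

For a $\GQ(q,q^2)$, the lower bound $3q+2$ of~\cite{GPRSV} became $3q+3$ for $q\geq9$ in~\cite{HKNS} (we quote that paper from~\cite{Beke}), and then $4q-6$ in~\cite{Beke}. The entropy bound of~\cite{Vaz} gives $(3+o(1))q$ for $\beta(Q(4,q))$ and $(4+o(1))q$ for $\beta(Q^-(5,q))$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}\hline
GQ & Lower bound & Upper bound & This paper\\\hline
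$T_2^*(\mathcal O)$, $q\geq4$ & $3q-7$ \cite{GPRSV} & $3q-3$ \cite{GPRSV} & $=3q-3$\\
$Q(4,q)$, $q$ odd and large & $3q-4$ \cite{GPRSV} & $5q-2$ \cite{GPRSV} & $>16q/5$\\
$Q(4,q)$, $q=8^h$ & $3q-4$ \cite{GPRSV} & $5q-2$ \cite{GPRSV} & $=(3+o(1))q$\\
$Q^-(5,q)$ & $4q-6$ \cite{Beke} & $5q$ \cite{GPRSV} & $\geq(9/2-o(1))q$\\\hline
\end{tabular}
\caption{Bounds on $\ID$. In the first line, $q$ is a power of $2$ and $\mathcal O$ is a hyperconic.}\label{tab:res}
\end{table}

The third line of the table is a direct consequence of the following construction of a cutting blocking set.

\begin{proposition}[Bartoli, Cossidente, Marino and Pavese~{\cite[Theorem 2.26]{BCMP}}]\label{prop:BCMP}
For every prime power $r$, there is a set of $3(r+1)(r^2+1)$ points of $\PG(3,r^3)$ whose intersection with each plane spans that plane.
\end{proposition}

\section{Identifying codes in $T_2^*(\mathcal O)$: the exact value}\label{sec:T2}

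\begin{theorem}\label{thm:exact}
Let $q\geq4$ be a power of $2$ and let $\mathcal O$ be a hyperconic. Then
$$\ID(T_2^*(\mathcal O))=3q-3.$$
The same equality holds for the Ahrens--Szekeres quadrangle $\AS(q)$ if $q\geq13$ is an odd prime power.
\end{theorem}

We start with coordinates that cover both cases. Let $G_q$ have vertex set $\F_q^2\times\F_q$, and call $\{\bu\}\times\F_q$ the \emph{column} $\bu$. To a vertex $c=(\bv,w)$ we associate an affine function and its graph,
$$f_c(\bu)=w+\det(\bu,\bv),\qquad \pi_c=\{(\bu,f_c(\bu)):\bu\in\F_q^2\}.$$
By definition, $N[c]$ is the union of the plane $\pi_c$ and the column of $c$. For $a\neq b$, the planes $\pi_a$ and $\pi_b$ are disjoint if $a$ and $b$ lie in the same column, and meet in a line of $q$ points otherwise.

The graph $G_q$ is that of the Payne derivation of $W(3,q)$, which is $\AS(q)$ for $q$ odd~\cite[Chapter 3]{PT}. For $q$ even, two points $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$ of $T_2^*(\mathcal O)$ are collinear when
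$$(x_1,x_3)=(y_1,y_3)\quad\text{or}\quad(x_1+y_1)(x_3+y_3)=(x_2+y_2)^2.$$
Hence $(x_1,x_2,x_3)\mapsto((x_1,x_3),\,x_1x_3+x_2^2)$ is an isomorphism from $T_2^*(\mathcal O)$ to $G_q$.

The construction of~\cite{GPRSV} works in every characteristic.

\begin{lemma}\label{lem:upper}
For $q\geq3$ we have $\ID(G_q)\leq3q-3$.
\end{lemma}

\begin{proof}
Take three non-collinear points $\bv_1,\bv_2,\bv_3$ of $\F_q^2$. For $x=(\bu,z)$, put $p_i(x)=(\bv_i,z-\det(\bu,\bv_i))$. The triple $(p_1(x),p_2(x),p_3(x))$ determines $x$. Fix $x_0$ in column $\bv_1$, and let $C$ be the union of the three columns without the three points $p_i(x_0)$.

If $x$ is outside these columns, its trace has at most one point in each of them and determines the triple of $x$. It is non-empty because $x\neq x_0$. If $x$ is in column $\bv_i$, its trace has $q-1\geq2$ points in that column and at most one in each of the others. It determines $i$, and $p_j(x)$ for $j\neq i$, hence $x$.
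\end{proof}

In the next three lemmas, we assume that $q\geq8$ and that $C$ is an identifying code of $G_q$ with exactly $3q-4$ points. A column is \emph{occupied} if it meets $C$, and \emph{free} otherwise. Put
$$\tau(x)=\{c\in C:x\in\pi_c\},\qquad \delta(x)=3-|\tau(x)|.$$
The trace of $x$ consists of $\tau(x)$ and the code points in the column of $x$. In particular, a column has at most one point with $\tau(x)=\emptyset$. Each plane $\pi_c$ meets each column once, so
\begin{equation}\label{eq:col}
\text{the sum of $\delta$ over any column is }4.
\end{equation}

A pair $\{a,b\}\subseteq C$ is \emph{good} if it equals $\tau(x)$ for some $x$ in a free column. In that case $a$ and $b$ lie in different columns, and no third plane $\pi_c$ with $c\in C$ contains the line $\pi_a\cap\pi_b$. Thus $f_a-f_b$ and $f_a-f_c$ are linearly independent.

\begin{lemma}\label{lem:clique}
There is a set $A\subseteq C$ of four points, all of whose pairs are good, with the following property. The number $\omega$ of occupied columns $\bu$ with $|\{f_a(\bu):a\in A\}|\leq2$ is at most $q-1$ if $q$ is even, and at most $2q-2$ if $q$ is odd.
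\end{lemma}

\begin{proof}
There are at least $q^2-|C|$ free columns, and on them the sets $\tau(x)$ are non-empty and distinct. At most $|C|$ of these sets are singletons. By~\eqref{eq:col}, the number of good pairs is at least
$$4(q^2-|C|)-2|C|=4q^2-18q+24.$$
This exceeds $|C|^2/3$, since $3q^2-30q+56>0$ for $q\geq8$. By Lemma~\ref{lem:dirac}, there are points $a_1,a_2,a_3$ and two choices of $a_4$ such that all pairs of $A=\{a_1,\dots,a_4\}$ are good. Write $f_i=f_{a_i}$. We choose $a_4$ so that $f_4\neq f_1+f_2+f_3$.

The $f_i$ take at most two values at $\bu$ exactly when, for one of the seven partitions of $A$ into two classes, they agree at $\bu$ within each class. Each partition imposes two affine equations on $\bu$. If these are linearly independent, they have at most one solution. They are dependent only for a partition $ij|kl$ with $f_i-f_j$ proportional to $f_k-f_l$, and the solutions then form the line $f_i=f_j$. Let $p$ be the number of such partitions.

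If $p=0$, then $\omega\leq7\leq q-1$. If $p\geq1$, the differences of the $f_i$ span a space of dimension $2$, so two independent equations force all four values to agree. All the columns counted by $\omega$ then lie on the $p$ lines. Each line contains a free column, because the pairs are good. Hence $\omega\leq p(q-1)$.

Suppose that $p\geq2$. After renumbering, $12|34$ and $13|24$ are dependent, which gives $f_4=f_2+f_3-f_1$. For $q$ even, this says that the four functions have sum zero, which we excluded. For $q$ odd, it shows that $f_4-f_1$ and $f_2-f_3$ are independent, so $p=2$.
\end{proof}

Fix such a set $A$ and let $\Omega=\{x:\tau(x)\cap A=\emptyset\}$. For $a\in A$, let $r_a$ be the number of other code points in the column of $a$, and put $r=\sum_{a\in A}r_a$. Let $\eta\in\{0,1\}$ be the number of points $x$ with $A\subseteq\tau(x)$. We bound the sum of $\delta$ over $\Omega$ from both sides.

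\begin{lemma}\label{lem:below}
We have $\sum_{x\in\Omega}\delta(x)\geq8q^2-32q+36-(q-3)r+3\eta$.
\end{lemma}

\begin{proof}
By~\eqref{eq:col}, the sum of $\delta$ over all vertices is $4q^2$. For $a\in A$, exactly $3q-5-r_a$ other planes of code points meet $\pi_a$, each in $q$ points. Hence
$$\sum_{x\in\pi_a}\delta(x)=2q^2-q(3q-5-r_a)=-(q^2-5q-qr_a).$$
Let $a,b\in A$ be distinct. The plane of any other code point meets the line $\pi_a\cap\pi_b$ at most once, and misses it if that point is in the column of $a$ or $b$. Hence
$$\sum_{x\in\pi_a\cap\pi_b}\delta(x)\geq q-(3q-6-r_a-r_b)=-(2q-6-r_a-r_b).$$
With $j(x)=|\tau(x)\cap A|$, we obtain
$$\sum_x\delta(x)\left(1-j(x)+\binom{j(x)}2\right)\geq4q^2+4(q^2-5q)-qr-6(2q-6)+3r.$$
The weight in brackets equals $1,0,0,1,3$ for $j(x)=0,1,2,3,4$. Since $\delta(x)\leq3-j(x)$, the points outside $\Omega$ contribute at most $-3\eta$.
\end{proof}

\begin{lemma}\label{lem:above}
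We have $\sum_{x\in\Omega}\delta(x)\leq\frac12(15q^2-57q+48)-(q-3)r+2\omega+2\eta$.
\end{lemma}

\begin{proof}
Put $e(\bu)=\max(0,\,3-|\{f_a(\bu):a\in A\}|)$. Column $\bu$ has at most $q-3+e(\bu)$ points in $\Omega$, and the sum of $e$ over the occupied columns is at most $\omega+\eta$. Let $n_\bu$ be the number of code points in column $\bu$. We distinguish three kinds of columns.

First consider the columns that miss $A$ and have $n_\bu\leq2$. A point $x\in\Omega$ of such a column satisfies $\delta(x)\leq n_\bu+3-|N[x]\cap C|$. The traces of all these points are distinct non-empty subsets of $C\setminus A$. So the terms $3-|N[x]\cap C|$ add up, over all these columns, to at most
$$\binom{3q-8}2+2(3q-8)=\frac{(3q-8)(3q-5)}2.$$
The terms $n_\bu$ vanish on free columns and add up to at most $n_\bu(q-3)+2e(\bu)$ on an occupied one.

In any column, we have $\delta(x)\leq2$ with at most one exception, where $\delta(x)=3$. So each of the four columns that meet $A$ contributes at most $2(q-3)+1+2e(\bu)$. The same bound holds for a column that misses $A$ and has $n_\bu\geq3$, and there it is at most $n_\bu(q-3)+2e(\bu)$.

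The columns that miss $A$ contain $3q-8-r$ code points. The total is therefore at most
$$\frac{(3q-8)(3q-5)}2+(3q-8-r)(q-3)+8(q-3)+4+2(\omega+\eta),$$
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bound is Lemma~\ref{lem:upper}. The lower bound $9$ for $q=4$ is proved in~\cite{GPRSV}. Let $q\geq8$ and suppose that $\ID(G_q)\leq3q-4$. Adding points if necessary, we get an identifying code of size exactly $3q-4$. Lemmas~\ref{lem:below} and~\ref{lem:above} give
$$q^2-7q+24\leq4\omega.$$
If $q$ is even, Lemma~\ref{lem:clique} turns this into $(q-4)(q-7)\leq0$, which is false for $q\geq8$. If $q$ is odd, it gives $q^2-15q+32\leq0$, which is false for $q\geq13$.
\end{proof}

\section{Quadrics}\label{sec:quad}

\subsection{A third moment inequality}

In this subsection the graph is either $Q(4,q)$ with $q$ odd, and then $\kappa=2$, or $Q^-(5,q)$, and then $\kappa=1$. Asymptotic notation refers to $q\to\infty$.

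A closed neighbourhood has $(1+o(1))n/q$ points, and two non-collinear points have $(1+o(1))n/q^2$ common neighbours. Now take three points that are not on a line of the quadric. If two of them are collinear, their closed neighbourhoods share exactly one point. In all cases they share at most $(\kappa+o(1))n/q^3$ points, by Lemma~\ref{lem:facts}.

A \emph{block} is either a line, of \emph{weight} $1$, or in $Q^-(5,q)$ a \emph{double conic} $K\cup K^\perp$, of weight $2$. A point outside a block has as many neighbours in it as the weight. Blocks are examples of the tight sets of Payne~\cite{Payne}. A partition of a set $C$ is \emph{adapted} if each part $A_i$ lies in a specified block $B_i$, and only $O(q^{7/4})$ collinear pairs have their points in different parts.

\begin{lemma}\label{lem:adapted}
Every set $C$ of at most $5q$ points has an adapted partition.
\end{lemma}

\begin{proof}
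As long as some block contains at least $q^{1/4}$ of the remaining points, we remove all its remaining points and make them a part. There are at most $5q^{3/4}$ steps. A point that survives a step has at most two neighbours in the new part. This accounts for $O(q^{7/4})$ collinear pairs.

We split the final set $D$ into singletons, each with a line through it as its block. To bound the number of edges in $D$, we count stars as in~\cite{KST}. The common neighbours of three points either lie in a block or number at most two. So the degrees $d(x)$ in the graph induced on $D$ satisfy $\sum_x\binom{d(x)}3=O(q^{13/4})$. H\"older's inequality gives $\sum_xd(x)=O(q^{2/3}q^{13/12})=O(q^{7/4})$.
\end{proof}

Given an adapted partition, put $a_i=|A_i|/(q+1)$. We will compare the numbers of neighbours of a point in the parts with independent random variables $Z_i\in\{0,1,2\}$ of mean $a_i$. Let $v_i$ be the variance of $Z_i$, let $w_i$ be its third central moment, and let $b_i=\E[Z_i(Z_i-1)]$.

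If $B_i$ is a line, then $Z_i$ is a Bernoulli variable, and
$$b_i=0,\qquad v_i=a_i(1-a_i),\qquad w_i=v_i(1-2a_i).$$
If $B_i$ is a double conic, let $\rho$ and $\rho'$ be the proportions of its two conics that belong to $A_i$. The law of $Z_i$ is the average of the binomial laws $\mathrm{Bin}(2,\rho)$ and $\mathrm{Bin}(2,\rho')$. With $p=\rho\rho'$, we have $a_i=\rho+\rho'$ and
$$b_i=\rho^2+\rho'^2,\qquad v_i=a_i-2p,\qquad w_i=a_i-6p+6a_ip-a_i^3.$$
The quantity $2v_i^2-a_i(v_i+w_i)$ is zero in the first case, and equals $(a_i^2-2p)(a_i^2-4p)\geq0$ in the second. So we always have
\begin{equation}\label{eq:vw}
v_i+w_i\leq2v_i^2/a_i.
\end{equation}

\begin{proposition}\label{prop:moment}
Fix a positive integer $k$ and a constant $U$. Let $C$ be a set of at most $5q$ points with an adapted partition, and suppose that all but $o(n)$ points have a trace of size at least $k$. Put $m=\sum_ia_i-k$. Then, uniformly for $0\leq u_i\leq U$,
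\begin{equation}\label{eq:moment}
m-2\sum_iu_iv_i+\sum_iu_i^2(mv_i+w_i)+(\kappa-1)\sum_{i,j,l}a_ia_ja_lu_ju_l\geq-o(1),
\end{equation}
where the last sum is over ordered triples of distinct indices.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of points that lie on no block $B_i$ and on no line of the quadric meeting two different parts. Only $O(q^{11/4})$ points are outside $\Omega$. Write $\langle\phi\rangle=\frac1n\sum_{x\in\Omega}\phi(x)$. Put $X_i(x)=|N[x]\cap A_i|$ and $S=\sum_iX_i$, and consider
$$P(X)=(S-k)\Bigl(1-\sum_iu_i(X_i-a_i)\Bigr)^2.$$
This function is non-negative where $S\geq k$ and bounded where $S<k$. Hence $\langle P(X)\rangle\geq-o(1)$.

We expand $P(X)$ in products of falling factorials of the $X_i$. All coefficients are bounded, and those of degree three are non-negative. Each product counts ordered tuples of distinct points of $N[x]$ taken from prescribed parts. We treat the three degrees in turn.

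\emph{Degree one.} Counting pairs gives $\sum_xS(x)^2=O(n)$. By the Cauchy--Schwarz inequality, $\sum_{x\notin\Omega}S(x)=o(n)$. Therefore $\sum_i|\langle X_i\rangle-a_i|=o(1)$.

\emph{Degree two.} Let $g(x)$ be the number of ordered non-collinear pairs in the trace of $x$. Counting triples gives $\sum_xg(x)(S(x)-2)=O(n)$. Separating the points according to whether $S(x)>q^{1/12}$, we get
$$\sum_{x\notin\Omega}g(x)=O(nq^{-1/12})+O(q^{11/4}q^{1/6})=o(n).$$
Up to a total error $o(q^2)$, there are $a_ia_j(q+1)^2$ non-collinear pairs in $A_i\times A_j$ for $i\neq j$, and $b_i(q+1)^2$ in $A_i\times A_i$. A collinear pair has a common neighbour in $\Omega$ only if it lies in one part whose block is a double conic. This happens only in $Q^-(5,q)$, where such pairs contribute $O(q^3)=o(n)$ in all. Therefore
$$\sum_{i\neq j}|\langle X_iX_j\rangle-a_ia_j|+\sum_i|\langle X_i(X_i-1)\rangle-b_i|=o(1).$$

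\emph{Degree three.} On $\Omega$ we have $X_i\leq2$, so triples inside one part do not contribute. Consider a contributing triple that contains a collinear pair. The pair lies in a double conic, and the third point is not on its line, by the definition of $\Omega$. The triple thus has one common neighbour, and all such triples contribute $O(q^3)=o(n)$. The triples of pairwise non-collinear points contribute at most $(\kappa+o(1))a_ia_ja_l$ to $\langle X_iX_jX_l\rangle$, and at most $(\kappa+o(1))b_ia_j$ to $\langle X_i(X_i-1)X_j\rangle$.

Since all the $b_i$ vanish when $\kappa=2$, these estimates give
$$\langle P(X)\rangle\leq\E[P(Z)]+(\kappa-1)\sum_{i,j,l}a_ia_ja_lu_ju_l+o(1).$$
By independence, $\E[P(Z)]=m-2\sum_iu_iv_i+\sum_iu_i^2(mv_i+w_i)$.
\end{proof}

If $C$ is a resolving set of size at most $5q$ and $k\geq2$, only $O(q^{k-1})$ points have a trace of size less than $k$. Proposition~\ref{prop:moment} therefore applies with $k=3$ in $Q(4,q)$ and with $k=4$ in $Q^-(5,q)$.

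\subsection{Identifying codes in the parabolic quadric}

\begin{theorem}\label{thm:par}
For every large enough odd prime power $q$,
$$\ID(Q(4,q))\geq\beta(Q(4,q))>\tfrac{16}5\,q.$$
\end{theorem}

We first show that three lines are far from sufficient.

\begin{lemma}\label{lem:three}
If $T$ is the union of three lines of $Q(4,q)$ and $C$ is a resolving set, then $|C\setminus T|\geq q-O(1)$.
\end{lemma}

\begin{proof}
Suppose that two of the lines meet in a point $y$. The points of $N[y]\setminus T$ have only $O(q)$ different traces on $T$. So all but $O(q)$ of the $q^2+q+1$ points of $N[y]$ belong to $N[c]$ for some $c\in C\setminus T$. Each $c$ accounts for $q+1$ of them.

Suppose now that the lines are pairwise disjoint. Two of them span a hyperplane, which meets the quadric in a grid. The third line has a point in this grid, so some line $M$ of the grid meets all three. The $q-2$ points of $M\setminus T$ have the same trace on $T\cup M$. All but one of them must be in $C$ or have a neighbour in $C\setminus(T\cup M)$. A point outside $M$ has only one neighbour on $M$, so $|C\setminus T|\geq q-3$.
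\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Let $C$ be a resolving set with $|C|\leq16q/5$ and take an adapted partition. With $k=3$ we have $m\leq0.2$. Call a part \emph{full} if $a_i\geq0.999$. By Lemma~\ref{lem:three}, the number $h$ of full parts is at most $2$.

Let $A_i$ be a part that is not full. We apply~\eqref{eq:moment} with $u_i=1/(1-a_i)$ and all other $u_j$ equal to zero. The left-hand side is $(m-a_i)/(1-a_i)$. Hence $a_i\leq0.202$ for large $q$.

Now delete the full parts. Proposition~\ref{prop:moment} applies to the remaining set with $k=3-h$. From now on, sums are over the remaining parts. Put
$$\lambda=\sum_ia_i,\qquad m'=\lambda-(3-h),\qquad\theta=\frac1\lambda\sum_ia_i^2.$$
Taking all $u_i=0$ shows that $m'\geq-o(1)$, so $0.9\leq\lambda\leq3.2$. We also have $m'\leq0.202$ and $\theta\leq0.202$. Moreover $\sum_iv_i=\lambda(1-\theta)$, $w_i\leq v_i$, and the sum over distinct indices satisfies
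$$\sum_{i,j,l}a_ia_ja_l=\lambda^3-3\lambda\sum_ia_i^2+2\sum_ia_i^3\leq\lambda^3-2\lambda^2\theta.$$
With all $u_i=1/(4\lambda)$, inequality~\eqref{eq:moment} gives
$$m'-\frac{1-\theta}2+\frac1{16}\left(\frac{(1+m')(1-\theta)}\lambda+\lambda-2\theta\right)\geq-o(1).$$
In our range, the left-hand side increases with $m'$ and $\theta$ and is convex in $\lambda$. For $m'=\theta=0.202$ and $\lambda\in\{0.9,\,3.2\}$, it is less than $-0.003$. This is a contradiction.
\end{proof}

The restriction to odd $q$ cannot be removed.

\begin{corollary}
For $q=8^h$ we have
$$3q-4\leq\ID(Q(4,q))\leq3(q+q^{2/3}+q^{1/3}+1).$$
In particular, $\ID(Q(4,q))/q$ has no limit as $q$ runs through the prime powers.
\end{corollary}

\begin{proof}
The lower bound is from~\cite{GPRSV}. By Lemma~\ref{lem:facts}(iii), the set of Proposition~\ref{prop:BCMP} is an identifying code. Theorem~\ref{thm:par} gives the last assertion.
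\end{proof}

\subsection{Identifying codes in the elliptic quadric}

\begin{theorem}\label{thm:ell}
As $q\to\infty$ through the prime powers,
$$\ID(Q^-(5,q))\geq\beta(Q^-(5,q))\geq\left(\tfrac92-o(1)\right)q.$$
\end{theorem}

The proof has two steps. A small resolving set almost contains blocks of total weight $4$, and such blocks separate too few points.

\begin{proposition}\label{prop:structure}
Fix $0<\varepsilon<1$ and $0<\alpha<\varepsilon/5$, and let $q$ be large. If $C$ is a resolving set of $Q^-(5,q)$ with $|C|\leq(5-\varepsilon)q$, then there are blocks of total weight $4$ whose union contains at least $4(1-\alpha)q$ points of $C$.
\end{proposition}

\begin{proof}
Take an adapted partition and $k=4$, so that $m\leq1-\varepsilon$. Call $A_i$ \emph{full} if $|A_i|\geq(1-\alpha)|B_i|$. We have $v_i=a_i(1-a_i)$ for a line and $v_i\geq a_i(1-a_i/2)$ for a double conic. So $v_i\geq\alpha a_i$ when $A_i$ is not full.

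We apply~\eqref{eq:moment} with $u_i=0$ for the full parts and $u_i=a_i/(2v_i)$ for the others. Since $m\leq1$, inequality~\eqref{eq:vw} gives $u_i^2(mv_i+w_i)\leq a_i/2$. Hence
$$\sum_{A_i\text{ not full}}a_i\leq2m+o(1),\qquad\sum_{A_i\text{ full}}a_i\geq4-m-o(1)>3.$$
The total weight $W$ of the blocks of the full parts is thus at least $4$. It is less than $5$, because $(1-\alpha)W\leq5-\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:twins}
Let $T$ be a union of pairwise disjoint blocks of total weight $4$. The points of $Q^-(5,q)$ have at most $q^4/2+O(q^3)$ different traces on $T$.
\end{lemma}

\begin{proof}
We may ignore $O(q^3)$ points and $O(q^3)$ traces. We ignore the points of $T$, and the points on a line joining the two conics of one of the double conics. The trace of any other point $x$ is a quadruple $(p_1,\dots,p_4)\in\Gamma_1\times\dots\times\Gamma_4$. Here the list $\Gamma_1,\dots,\Gamma_4$ contains each line block once, and one conic of each double conic twice. There are at most four such lists, up to order. Fix one of them.

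If the $\Gamma_i$ lie in a solid, the trace is determined by the intersection of $x^\perp$ with that solid. This gives $O(q^3)$ traces. Assume that they do not lie in a solid. Let $b$ be the non-degenerate bilinear form of the quadric, and let $\Delta=\det(b(p_i,p_j))$. We claim that $\Delta$ does not vanish identically on $\Gamma_1\times\dots\times\Gamma_4$ over the algebraic closure.

Suppose that the $\Gamma_i$ are four lines. After renumbering, there is a point $p_1\in\Gamma_1$ outside the solid $\langle\Gamma_3,\Gamma_4\rangle$. Its neighbours $p_3\in\Gamma_3$ and $p_4\in\Gamma_4$ are not collinear, since otherwise $p_1$ would lie on the line $p_3p_4$. Choose $p_2\in\Gamma_2$ not collinear with $p_1$. Then $\Delta=b(p_1,p_2)^2\,b(p_3,p_4)^2\neq0$.

Suppose instead that $\Gamma_3=\Gamma_4$ is a conic, with plane $\pi$. Neither $\Gamma_1$ nor $\Gamma_2$ lies in $\pi$, and no solid through $\pi$ contains both. So for general $p_1$ and $p_2$, the projective line $\langle p_1,p_2\rangle$ misses $\pi$, and $b(p_1,p_2)\neq0$. The orthogonal projection of $\pi$ to the non-degenerate solid $\langle p_1,p_2\rangle^\perp$ is then a plane, on which $b$ has rank at least $2$. A general line of $\pi$ therefore projects to a line on which $b$ is non-degenerate. Such a general line meets the conic in two points $p_3,p_4$, and then $\Delta\neq0$. This proves the claim.

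After parametrizing each $\Gamma_i$ by a projective line, $\Delta$ becomes a non-zero form of bounded degree. It vanishes on $O(q^3)$ quadruples over $\F_q$, and we ignore these traces. If $\Delta\neq0$, then $\langle p_1,\dots,p_4\rangle^\perp$ is a non-degenerate projective line through $x$. It contains a second point $x'$ of the quadric.

Suppose that $x'$ lies in one of the blocks. Then $x$ and $x'$ have the same neighbours in the other blocks, whose total weight is at least $2$. So $x$ is a common neighbour of two points determined by $x'$. There are at most $|T|(q^2+1)=O(q^3)$ such points $x$.

In all other cases $x'\notin T$. Then $x'$ has exactly four neighbours in $T$, so it has the same trace as $x$. Every remaining trace is thus shared by at least two points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Let $C$ be a resolving set with $|C|\leq9q/2$, and fix $0<\alpha<1/10$. Let $T$ be the union of the blocks given by Proposition~\ref{prop:structure}, and put $R=C\setminus T$. The points outside $T\cup\bigcup_{c\in R}N[c]$ have distinct traces on $T$.

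Suppose that two of the blocks share a point $y$. A point of $N[y]\setminus T$ has at most two neighbours in $T$ besides $y$, so these points have $O(q^2)$ different traces on $T$. Hence the sets $N[c]$, $c\in R$, cover $q^3-O(q^2)$ points of $N[y]$. Each covers at most $q^2+1$ of them, and $|R|\geq q-O(1)$.

If the blocks are pairwise disjoint, Lemma~\ref{lem:twins} shows that the sets $N[c]$, $c\in R$, cover at least $q^4/2-O(q^3)$ points. Hence $|R|\geq q/2-O(1)$.

In both cases $|C|\geq(9/2-4\alpha)q-O(1)$, and $\alpha$ can be taken arbitrarily small.
\end{proof}

\section*{Conclusion and Perspectives}

Three lines with one point removed from each form an optimal identifying code of $T_2^*(\mathcal O)$ whenever $\mathcal O$ is a hyperconic and $q\geq4$. Our proof uses the description of the neighbourhoods by affine planes. We do not know whether the lower bound $3q-3$ holds in every $\GQ(q-1,q+1)$ with $q\geq4$.

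For the quadrics our results fall short of the exact leading constants, except for $Q(4,8^h)$. The most natural question is whether the code of size $5q$ in $Q^-(5,q)$ from~\cite{GPRSV} is asymptotically optimal. By Proposition~\ref{prop:structure} and the proof of Theorem~\ref{thm:ell}, this amounts to deciding whether disjoint blocks of total weight $4$ always need $q-o(q)$ further points. Finally, Proposition~\ref{prop:moment} does not carry over to $H(3,q^2)$, where $n$ is much smaller than the number of triples of code points, and we have no improvement for that family.

\end{document}
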